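\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\DeclareMathOperator{\Max}{Max}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\FL}{\mathbf{FL}}
\newcommand{\STL}{\mathbf{STL}}
\newcommand{\bs}{\backslash}
\newcommand{\hV}{\widehat{V}}
\newcommand{\hW}{\widehat{W}}

\begin{document}

\title{Implication via Operator Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The closed linear subspaces of a unital $C^*$-algebra $A$ form a quantale $\Max A$, Mulvey's non-commutative spectrum of $A$. We prove a McKinsey--Tarski theorem for these spaces: the constant-free sequents valid in $\Max A$ are exactly the theorems of the full Lambek calculus if and only if $A$ is not subhomogeneous. We then add time. If $A$ is not of type I, the logic of its unitary evolutions is Akbar Tabatabai's spacetime logic $\STL(H)$, and the logic of all non-zero time structures on $\Max A$ is $\STL$ with the axiom $\Rightarrow\nabla 1$, again for constant-free sequents. All three results apply to every infinite-dimensional simple unital $C^*$-algebra and to the bounded operators on an infinite-dimensional Hilbert space.
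\end{abstract}

\section{Introduction}

\begin{quote}
\textit{It is the purpose of this paper to make explicit the connection between J.-Y. Girard's ``linear logic'', and certain models for the logic of quantum mechanics, namely Mulvey's ``quantales''.} \cite{Yetter}
\end{quote}

There are two reasons for calling intuitionistic logic the logic of space. The first is formal. Open sets form a locale, and the logic is complete for locales because a locale can be manufactured from its own syntax. The second is the theorem of McKinsey and Tarski \cite{MT}. The logic is already complete for the real line, and indeed for any one non-empty separable metric space without isolated points. It is the second result that ties the logic to the spaces which mathematicians actually meet.

For non-commutative spaces, the formal half of the story is well understood. Mulvey \cite{Mulvey} replaced locales by quantales in order to describe the spectra of non-commutative $C^*$-algebras. The spectrum of $A$ eventually became the quantale $\Max A$ of all its closed linear subspaces \cite{MP}. Together with its involution, this quantale determines a unital $A$ up to isomorphism \cite{KPRR}. Its elements can be read as measurements \cite{Resende}, in line with the reading of a quantale as an algebra of observations that change the observed state \cite{AV}. Quantales also give a complete semantics for non-commutative linear logic \cite{Yetter} and for its intuitionistic version, the full Lambek calculus $\FL$ \cite{GJKO}. But the quantales in these completeness proofs are made of syntax. They do not tell us whether $\FL$ is the logic of the spaces for which quantales were invented.

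The same question arises for time. Akbar Tabatabai \cite{AT} defines a non-commutative spacetime to be a quantale with a temporal modality $\nabla$. He uses these structures to explain weak implications and axiomatizes them by a logic $\STL$. In the presence of the structural rules he obtains completeness theorems for single fixed topological spaces. Without these rules, his complete models are again completions of Lindenbaum algebras.

There is reason for doubt, since concrete quantales tend to satisfy laws of their own. Languages and binary relations are complete for the multiplicative part of the Lambek calculus \cite{Pentus,AM}, but their lattices are distributive, and completeness fails with the additive connectives \cite{KKS2}. Brown and Gurr \cite{BG} represent all quantales by relations, at the price that joins are no longer unions. The work closest to ours is by Greco, Liang, Moortgat, Palmigiano and Tzimoulis \cite{GLMPT}. They prove that the non-associative modal Lambek calculus, without lattice connectives, is complete for the subspaces of algebras over a field, and they propose the extension to the full signature as further work. For plain subspaces the modular law stands in the way. See also \cite{AAM} for a ring-theoretic semantics of the structural spacetime logics, and \cite{BKP} for recent work on quantales of subspaces.

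We show that closed subspaces behave differently. Consider sequents built from variables by $\wedge,\vee,\otimes,\bs,/$. Our main result, Theorem \ref{Main}, is the following.

\begin{quote}
\textit{The logic of $\Max A$ is exactly $\FL$ if and only if the unital $C^*$-algebra $A$ is not subhomogeneous, that is, there is no finite bound on the dimensions of its irreducible representations.}
\end{quote}

So a polynomial identity of $A$ is the only possible source of an extra law. No separability is assumed, every connective has its standard meaning in the whole of $\Max A$, and one valuation refutes all underivable sequents. In particular, validity in $\Max A$ is decidable and PSPACE-complete for all these algebras. The constants have to be left out, as they satisfy additional laws in every $C^*$-algebra (Remark \ref{Constants}). For time we prove the following, in Theorems \ref{Unitary} and \ref{AllTimes}.

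\begin{quote}
\textit{If $A$ is not of type I, the constant-free logic of the evolutions $\nabla M=UMU^*$, with $U\in A$ unitary, is $\STL(H)$. The constant-free logic of all non-zero time structures on $\Max A$ is $\STL$ with the axiom $\Rightarrow\nabla 1$.}
\end{quote}

The proof rests on the familiar fact that a sum of closed subspaces need not be closed, which is why the modular law fails for them \cite{BvN}. We build a tower of finite-dimensional algebras. At each stage, an element that ought to lie in a join or a product is decomposed into new elements, as in the step-by-step method of \cite{AM}. The new elements receive very large norms, while the intended sums and products stay small. Consequently, the unwanted consequences of these decompositions are invisible to bounded sequences, and meets and implications come out correctly in the limit. We do not compute the value of a formula exactly, but trap it between a lower and an upper bound, a device familiar from semantic cut elimination \cite{Okada}. A second difficulty is that an implication quantifies over all of $A$. We overcome it by realizing the tower inside $A$ modulo an idempotent ideal that forces every residual to stay in a prescribed subalgebra.

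The paper is organized as follows. Section \ref{Pre} collects the background. Section \ref{Tower} constructs the tower, and Section \ref{Rep} places it in a given $C^*$-algebra. Section \ref{Space} determines the logic of $\Max A$, and Section \ref{Time} treats the logics of spacetime.

\section{Preliminaries}\label{Pre}

\begin{dfn}
A \emph{monoidal poset} $(L,\leq,\otimes,e)$ is a poset with a monotone monoid structure. It is \emph{distributive} if it has binary joins and $\otimes$ distributes over them on both sides. It is a \emph{quantale} if the same holds for all joins. It is a \emph{residuated lattice} if it is a lattice and has operations $\bs$ and $/$ with
\[
a\otimes b\leq c \quad\text{iff}\quad b\leq a\bs c \quad\text{iff}\quad a\leq c/b .
\]
Every quantale is a residuated lattice. A \emph{time structure} on a quantale is a join preserving map $\nabla$ with $\nabla e\leq e$ and $\nabla(a\otimes b)\leq\nabla a\otimes\nabla b$. These two inequalities say that $\nabla$ is \emph{oplax}. A quantale with a time structure is a \emph{non-commutative spacetime} \cite{AT}. We write $\Box$ for the right adjoint of $\nabla$, and $a\to b=\Box(a\bs b)$.
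\end{dfn}

\begin{exam}
Let $A\neq 0$ be a unital complex Banach algebra. Its closed linear subspaces form a quantale $\Max A$. Meets are intersections, joins are closed linear spans, $M\otimes M'$ is the closed span of $MM'$, and the unit is $\C 1$. The residuals are
\[
M\bs M'=\{x\in A\mid Mx\subseteq M'\},\qquad M'/M=\{x\in A\mid xM\subseteq M'\}.
\]
\end{exam}

\begin{exam}\label{Ideals}
Let $L$ be a distributive monoidal poset. An \emph{ideal} of $L$ is a downset closed under binary joins. We allow the empty ideal. The ideals form a quantale $Q(L)$, in which $q\otimes r$ is the downset generated by $\{a\otimes b\mid a\in q,\ b\in r\}$. The embedding $a\mapsto{\downarrow}a$ preserves the monoid structure, binary joins, and all meets and residuals that exist. We identify $a$ with ${\downarrow}a$.
\end{exam}

A sequent $\varphi_1,\ldots,\varphi_n\Rightarrow\psi$, where $n\geq 0$, holds under a valuation $v$ if $v(\varphi_1)\otimes\cdots\otimes v(\varphi_n)\leq v(\psi)$. The empty product is $e$. A sequent is \emph{valid} in an algebra if it holds under all valuations. It is \emph{constant-free} if none of $1,\bot,\top$ occurs in it. We need only the following descriptions of the calculi.

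\begin{itemize}
\item $\FL$ has the connectives $\wedge,\vee,\otimes,\bs,/,1,\bot,\top$. It derives exactly the sequents valid in all bounded residuated lattices \cite{GJKO}.
\item $\STL$ has $\nabla$ and $\to$ in place of $\bs$ and $/$. It is sound for non-commutative spacetimes. Its Lindenbaum algebra is a bounded lattice and a distributive monoidal poset, in which $\nabla$ is oplax and $a\otimes\nabla b\leq c$ iff $b\leq a\to c$ \cite[Section 7]{AT}. The same description applies to the Lindenbaum algebra of $\STL_1$, by which we mean $\STL$ with the axiom $\Rightarrow\nabla 1$. There, moreover, $\nabla e=e$.
\item The extension $\STL(H)$ is sound and complete for the non-commutative spacetimes in which $\nabla$ is an automorphism of the quantale \cite[Section 7]{AT}.
\end{itemize}

We use the following standard facts about $C^*$-algebras. For the first four see \cite{Pedersen,Blackadar}, and for the last see \cite[Theorem 10.2.1]{Loring}.

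\begin{thm}\label{Facts}
Let $A$ be a $C^*$-algebra and $\sigma$ an irreducible representation of $A$ on $\HH$.
\begin{itemize}
\item[$(i)$] Every closed left ideal $\Lambda$ contains a right approximate identity for itself. Hence $\Lambda\otimes\Lambda=\Lambda$.
\item[$(ii)$] (Kadison transitivity) If $H\subseteq\HH$ is finite-dimensional and $b$ is an operator on $H$, there is $x\in A$ with $\sigma(x)|_H=b$ and $\|x\|\leq2\|b\|$. If $b$ is self-adjoint, $x$ can be chosen self-adjoint.
\item[$(iii)$] A hereditary $C^*$-subalgebra $A'$ acts irreducibly on the closed span of $\sigma(A')\HH$, if this space is non-zero.
\item[$(iv)$] If $A$ is not of type I, it has an irreducible representation whose image contains no non-zero compact operator.
\item[$(v)$] Every $*$-homomorphism from $C_0((0,1])\otimes M_l$ to a quotient of $A$ lifts to a $*$-homomorphism into $A$.
\end{itemize}
\end{thm}

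\section{Quantales via Nilpotent Algebras}\label{Tower}

In this section we attach lower and upper bounds to the elements of $Q(L)$. The lower bounds will respect joins and products. The upper bounds will respect meets and control the residuals.

\begin{dfn}
Let $B=\prod_{k\geq0}M_{n_k}$ be an algebra of bounded sequences of matrices, and let $B_0$ be its ideal of null sequences. Let $P_n\in B$ be $1$ in the coordinates $k\leq n$ and $0$ elsewhere. A unital subalgebra of $B$, not necessarily self-adjoint, is \emph{split} if it contains infinitely many $P_n$ and is closed under bounded coordinatewise limits. A \emph{glued algebra} is an intersection $R=S\cap S'$ of two split subalgebras. We put $R_0=R\cap B_0$.
\end{dfn}

\begin{dfn}
An \emph{approximation} of a quantale $Q$ in a glued algebra $R$ consists of closed subspaces $V^n_q\subseteq R_0$ and $W_q\subseteq R$, for $q\in Q$ and $n\geq1$, with the following properties in $\Max R$.
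\begin{itemize}
\item[(A1)] $V^n_q\subseteq W_q$. Moreover, $1\in W_q$ iff $e\leq q$.
\item[(A2)] $q\mapsto V^n_q$ preserves all joins, and $V^n_q\otimes V^m_r=V^{n+m}_{q\otimes r}$.
\item[(A3)] $q\mapsto W_q$ preserves all meets, and $W_q\otimes W_r\subseteq W_{q\otimes r}$.
\item[(A4)] $W_q\otimes V^n_r$ and $V^n_q\otimes W_r$ are contained in $\bigvee_{m\geq n}V^m_{q\otimes r}$.
\item[(A5)] $V^n_q\bs W_r\subseteq W_{q\bs r}$ and $W_r/V^n_q\subseteq W_{r/q}$.
\end{itemize}
\end{dfn}

Applying (A5) and (A1) to the element $1$, we see that
\begin{equation}\label{Reflect}
V^n_q\subseteq W_r\quad\text{implies}\quad q\leq r .
\end{equation}

\begin{thm}\label{Approx}
Let $L$ be a countable distributive monoidal poset. Then $Q(L)$ has an approximation in a glued algebra $R$. Moreover, there are contractive linear maps $E_n:R\to R$, for $n\geq0$, such that:
\begin{itemize}
\item[(E1)] $E_0(R)=\C1$, $E_0(1)=1$, and $E_n(1)=0$ for $n\geq1$;
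\item[(E2)] $E_n(uv)=\sum_{i+j=n}E_i(u)E_j(v)$;
\item[(E3)] $E_n$ is the identity on $V^m_q$ if $m=n$, and zero on it otherwise;
\item[(E4)] $u\in W_q$ iff $E_n(u)\in W_q$ for all $n$.
\end{itemize}
\end{thm}

The proof occupies the rest of the section. The maps $E_n$ will be needed only for Theorem \ref{AllTimes}.

\subsection{A Single Stage}

A \emph{stage} consists of an integer $\ell\geq1$ and a finite set of \emph{tasks}. Each task $t$ has a \emph{label} $((a_1,b_1),\ldots,(a_n,b_n))$, where $a_i,b_i\in L$ and $1\leq n\leq\ell$. Different tasks may have the same label. Take generators $y_{t,i}$ and $z_{t,i}$ for every task $t$ and every position $i$ of its label. Let $F$ be the free unital complex algebra on these generators, modulo all monomials of length greater than $\ell$. Put
\[
x_{t,i}=y_{t,i}+z_{t,i}.
\]
The symbols $x_{t,i}$, $y_{t,i}$, $z_{t,i}$ are the \emph{letters}, and their \emph{types} are $a_i\vee b_i$, $a_i$, $b_i$, respectively. A \emph{word} $w$ is a string of at most $\ell$ letters, which we also regard as an element of $F$. Its type $\tau(w)$ is the product of the types of its letters. The empty word has type $e$. For an ideal $q$, let $F_q$ be the span of the words with type in $q$, and let $F^n_q$ be the span of those of length $n$.

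The \emph{task word} of $t$ is $X_t=x_{t,1}\cdots x_{t,n}$. A word is \emph{good} if it is a concatenation of task words, possibly empty. Let $D$ be the span of the good words. The words in the letters $y,z$ form a basis of $F$. So do the words in the letters $x,y$, and this second basis contains the good words.

\begin{lem}\label{Conservative}
The space $D\cap F_q$ is spanned by the good words with type in $q$.
\end{lem}
\begin{proof}
Let $w$ be a good word with $\tau(w)\notin q$. By distributivity, $\tau(w)$ is the join of the types of the words obtained by replacing each $x_{t,i}$ in $w$ by $y_{t,i}$ or $z_{t,i}$. Since $q$ is an ideal, one such word $w'$ has $\tau(w')\notin q$. Let $f:F\to\C$ give the coefficient of $w'$ in the $y,z$ basis.

If $v$ is a word with $f(v)\neq0$, then $v$ results from $w'$ by changing some letters back to the corresponding $x_{t,i}$. So $\tau(v)\geq\tau(w')$, and $\tau(v)\notin q$. Hence $f$ vanishes on $F_q$. Also $f(w)=1$, and $f$ vanishes on all other good words. Thus $w$ has coefficient $0$ in every element of $D\cap F_q$.
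\end{proof}

For $u\in F$, let $|u|$ be the largest absolute value of the coefficient of a non-good word in the $x,y$ expansion of $u$. This is a seminorm with kernel $D$.

\begin{lem}\label{Weights}
For every $\delta>0$ there is a faithful unital matrix representation $\rho$ of $F$ such that $\|\rho(X_t)\|\leq\delta$ for all tasks $t$ and $|u|\leq\delta\|\rho(u)\|$ for all $u\in F$. Moreover, passing to a homogeneous component of $u$ does not increase $\|\rho(u)\|$.
\end{lem}
\begin{proof}
Fix $\lambda\geq\max(1,1/\delta)$. Let $w=g_1\cdots g_r$ be a word in the letters $x,y$. We give its positions weights $\omega_i$. If $w$ is good, all weights are $-1$. Suppose that $w$ is not good. Two overlapping occurrences of task words in $w$ coincide, because a letter $x_{t,i}$ determines both its task and its place in the task word. So some position of $w$ lies in no occurrence of a task word. Give one such position the weight $r$ and all others the weight $-1$. Then $\sum_i\omega_i=1$.

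Using matrix units indexed by $0,\ldots,r$, define on the generators $x,y$
\[
\rho_w(g)=\sum_{i:\,g_i=g}\lambda^{\omega_i}e_{i-1,i}.
\]
Monomials longer than $r$ are sent to $0$, so $\rho_w$ is a representation of $F$. The $(0,r)$ entry of $\rho_w(u)$ is $\lambda^{\sum_i\omega_i}$ times the coefficient of $w$ in $u$. If $X_t$ has length $n$, then $\rho_w(X_t)$ has one entry $\lambda^{-n}$ for each occurrence of $X_t$ in $w$, and these entries lie in distinct rows and columns. Therefore $\rho=\bigoplus_w\rho_w$ is faithful and satisfies both inequalities.

For $|\zeta|=1$, conjugation by the unitary $\mathrm{diag}(1,\zeta^{-1},\ldots,\zeta^{-r})$ multiplies the component of degree $n$ by $\zeta^n$. Averaging against $\zeta^{-n}$ proves the last claim.
\end{proof}

\subsection{The Tower}

We define a stage with $\ell=2^k$ for each $k\geq0$, and denote its spaces by $F_k$, $F_{k,q}$, $F^n_{k,q}$ and $D_k$. Stage $0$ has no tasks, so $F_0=\C$. Fix an enumeration of $L$, with repetitions if $L$ is finite. Given stage $k$, let $L_{k+1}$ consist of the first $k+1$ elements of $L$ and the types of all words of stage $k$. This finite set contains $e$.

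The tasks of stage $k+1$ are all pairs $t=(s,w)$ of the following kind. The label $s=((a_1,b_1),\ldots,(a_n,b_n))$ has entries in $L_{k+1}$ and length $1\leq n\leq2^k$. Either $w=0$, or $w$ is a word of stage $k$ of length $n$ with
\[
\tau(w)\leq(a_1\vee b_1)\otimes\cdots\otimes(a_n\vee b_n).
\]
Define a unital homomorphism $\pi:F_{k+1}\to F_k$ by sending $z_{t,i}$ to $0$, and $y_{t,i}$ to the $i$-th letter of $w$ (to $0$ if $w=0$). It preserves degrees, and $\pi(X_t)=w$.

Let $w$ be a word of stage $k$ of length $n\geq1$, and let $a,b\in L_{k+1}$. Then:
\begin{itemize}
\item[(T1)] $\pi$ sends a good word to $0$ or to a word of smaller or equal type. It sends all words longer than $2^k$ to $0$.
\item[(T2)] $w=\pi(X)$ for a task word $X$ with the same length and type as $w$.
\item[(T3)] If $\tau(w)\leq a\vee b$, then $w=\pi(X)$ for a task word $X=w'+w''$, where $w',w''$ are words of length $n$ and types $a,b$.
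\item[(T4)] If $\tau(w)\leq a\otimes b$ and $n=n'+n''$ with $n',n''\geq1$, then $w=\pi(X)$ for a task word $X=w'w''$, where $w',w''$ have lengths $n',n''$ and types $a,b$.
\item[(T5)] Stage $k+1$ has task words of type $a$ and of each length $1,\ldots,2^k$.
\end{itemize}
The first claim is immediate. For the others, use labels whose pairs are $(e,e)$ with the following exceptions. The first pair is $(\tau(w),\tau(w))$ for (T2), $(a,b)$ for (T3), and $(a,a)$ for (T4) and (T5). For (T4), the pair at position $n'+1$ is $(b,b)$.

Next we choose representations $\rho_k$ of $F_k$ by recursion, starting with the identity of $\C$. They give submultiplicative norms
\[
\|u\|_0=\|\rho_0(u)\|,\qquad \|u\|_{k+1}=\max\bigl(\|\pi u\|_k,\|\rho_{k+1}(u)\|\bigr).
\]
We write $d$ for the distance in these norms. Suppose that $\rho_k$ has been chosen. Stage $k$ has finitely many words, and hence finitely many spaces $F_{k,q}$. On a finite-dimensional space, a seminorm is bounded by a multiple of any seminorm on whose kernel it vanishes. So there is $C_k\geq1$ such that:
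\begin{itemize}
\item[(N1)] Every word has norm at most $C_k$. Every $u$ in the span of a set of words is a combination $\sum\lambda_ww$ of these words with $\sum|\lambda_w|\leq C_k\|u\|_k$.
\item[(N2)] $d(u,\bigcap_iF_{k,q_i})\leq C_k\max_id(u,F_{k,q_i})$ for all non-empty families $(q_i)$.
\item[(N3)] $d(u,\{v\mid Yv\in F_{k,q}\})\leq C_k\,d(Yu,F_{k,q})$ for all words $Y$ and ideals $q$, and likewise with $Y$ on the right.
\end{itemize}
Choose $\varepsilon_k>0$ with $\varepsilon_k\leq4^{-k}C_k^{-2}$ and, if $k>0$, with $\varepsilon_k\leq\varepsilon_{k-1}/2$.

Let $\mathcal{P}_{k+1}$ be the finite set of subspaces of $F_{k+1}$ consisting of all intersections of spaces $F_{k+1,q}$ and all spaces $\{v\mid Yv\in F_{k+1,q}\}$ and $\{v\mid vY\in F_{k+1,q}\}$, where $Y$ is a word. On $P\in\mathcal{P}_{k+1}$, the seminorm $v\mapsto d(\pi v,\pi(P\cap D_{k+1}))$ vanishes on $P\cap D_{k+1}$, so it is bounded by a multiple of $|v|$. Lemma \ref{Weights}, with $\delta$ small enough, therefore gives $\rho_{k+1}$ with
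\begin{align}
\|\rho_{k+1}(X)\|&\leq\varepsilon_k &&\text{for all task words }X,\label{Small}\\
d\bigl(\pi v,\pi(P\cap D_{k+1})\bigr)&\leq\varepsilon_k\|v\|_{k+1} &&\text{for all }v\in P\in\mathcal{P}_{k+1}.\label{Large}
\end{align}
This completes the recursion.

\subsection{The Limit}

Let $R$ be the algebra of all sequences $u=(u_k)$ with $u_k\in F_k$, $\pi u_{k+1}=u_k$ and $\|u\|=\sup_k\|\rho_k(u_k)\|<\infty$. Identify $u$ with $(\rho_k(u_k))_k$. Imposing $\pi u_{k+1}=u_k$ only for even $k$, or only for odd $k$, gives two split algebras with intersection $R$. So $R$ is glued. Define the closed subspaces
\[
W_q=\{u\in R\mid d(u_k,F_{k,q})\to0\},\qquad
V^n_q=\{u\in R_0\mid d(u_k,F^n_{k,q})\to0\}.
\]

\begin{lem}\label{Descent}
If $P\in\mathcal{P}_{k+1}$ and $\pi(P\cap D_{k+1})\subseteq F_{k,q}$, then for all $u\in R$
\[
d(u_k,F_{k,q})\leq d(u_{k+1},P)+2\varepsilon_k\|u\|.
\]
In particular, $d(u_k,F_{k,q})\leq4\varepsilon_k\|u\|$ for all $u\in W_q$ and all $k$.
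\end{lem}
\begin{proof}
A point $v\in P$ nearest to $u_{k+1}$ has norm at most $2\|u\|$. Apply (\ref{Large}) to $v$ and use that $\pi$ is contractive. For the second claim, $P=F_{k+1,q}$ satisfies the hypothesis by Lemma \ref{Conservative} and (T1). Iterate the inequality and use $\sum_{j\geq k}\varepsilon_j\leq2\varepsilon_k$.
\end{proof}

Let $w$ be a word of stage $k$ of length $n\geq1$. A \emph{lift} of $w$ is an element $u\in R$ with $u_k=w$ and $\|\rho_j(u_j)\|\leq\varepsilon_k$ for all $j>k$. Repeated use of (T2), together with (\ref{Small}), gives a lift
\[
\bar w\in V^n_{\tau(w)}\qquad\text{with}\qquad\|\bar w\|\leq C_k .
\]

\begin{lem}\label{Density}
Let $M\subseteq R$ be a closed subspace. For all large $k$, let $\Omega_k$ be a set of non-empty words of stage $k$, each having a lift in $M$. If $u\in R_0$ and $d(u_k,\operatorname{span}\Omega_k)\to0$, then $u\in M$.
\end{lem}
\begin{proof}
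By (N1), a point of $\operatorname{span}\Omega_k$ nearest to $u_k$ has the form $\sum\lambda_ww$ with $\sum|\lambda_w|\leq2C_k\|u\|$. Replace each $w$ by its lift in $M$. The distance from $u$ to the resulting element of $M$ is at most
\[
d(u_k,\operatorname{span}\Omega_k)+\sup_{j>k}\|\rho_j(u_j)\|+2C_k\varepsilon_k\|u\|,
\]
which tends to $0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Approx}]
(A1). The inclusion is clear. If $e\in q$, then $1\in F_{k,q}$ for all $k$. Otherwise the contractive map $F_k\to F_0$ kills $F_{k,q}$, so $d(1,F_{k,q})\geq1$.

(A2). Lemma \ref{Density}, with the lifts $\bar w$, gives $V^n_q=\bigvee_{a\in q}V^n_a$. Also, $V^n_q$ is monotone in $q$, and $V^n_q\otimes V^m_r\subseteq V^{n+m}_{q\otimes r}$ because the norms are submultiplicative. So it suffices to prove, for $a,b\in L$, that
\[
V^n_{a\vee b}\subseteq V^n_a\vee V^n_b\qquad\text{and}\qquad V^{n+m}_{a\otimes b}\subseteq V^n_a\otimes V^m_b .
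\]
Let $k$ be so large that $a,b\in L_{k+1}$. If $w$ is a word of stage $k$ of length $n$ and type at most $a\vee b$, take $X=w'+w''$ from (T3). Then $\overline{w'}+\overline{w''}\in V^n_a\vee V^n_b$ is a lift of $w$. Indeed, its coordinate $k+1$ is $X$, to which (\ref{Small}) applies, and its later matrices have norm at most $2\varepsilon_{k+1}\leq\varepsilon_k$. Lemma \ref{Density} gives the first inclusion. For the second, use (T4) and the lift $\overline{w'}\cdot\overline{w''}$, noting that $\varepsilon_{k+1}^2\leq\varepsilon_k$.

(A3). The claim about products follows from submultiplicativity. Clearly $W_q$ is monotone in $q$ and $W_L=R$. Let $q=\bigcap_iq_i$ for a non-empty family, and let $u\in\bigcap_iW_{q_i}$. Put $P=\bigcap_iF_{k+1,q_i}$. By Lemma \ref{Conservative} and the linear independence of the good words, $P\cap D_{k+1}$ is spanned by good words with type in $q$. So $\pi(P\cap D_{k+1})\subseteq F_{k,q}$. Lemma \ref{Descent} and (N2) give
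\[
d(u_k,F_{k,q})\leq(4C_{k+1}\varepsilon_{k+1}+2\varepsilon_k)\|u\|\longrightarrow0 .
\]

(A4). Let $u\in W_q$ and $v\in V^n_r$. Then $uv\in R_0$, and the distance from $(uv)_k$ to the span of the words of length at least $n$ with type in $q\otimes r$ tends to $0$. Apply Lemma \ref{Density} with the lifts $\bar w$. The other inclusion is symmetric.

(A5). Suppose $V^n_qu\subseteq W_r$. Since $q\bs r=\bigcap_{a\in q}a\bs r$, by (A3) it suffices to prove $u\in W_{a\bs r}$ for each $a\in q$. For large $k$, (T5) gives a task word $Y$ of stage $k+1$ with length $n$ and type $a$. Put $P=\{v\mid Yv\in F_{k+1,r}\}$. As $\bar Yu\in W_r$, Lemma \ref{Descent} and (N3) give
\[
d(u_{k+1},P)\leq4C_{k+1}^2\varepsilon_{k+1}\|u\| .
\]
Now let $v\in P\cap D_{k+1}$, and let $w$ be a good word of length at most $2^k$ that occurs in $v$. Then $Yw$ is a good word occurring in $Yv\in D_{k+1}\cap F_{k+1,r}$. Lemma \ref{Conservative} gives $a\otimes\tau(w)\in r$. By (T1), it follows that $\pi v\in F_{k,a\bs r}$. So Lemma \ref{Descent} applies to $P$ and yields $d(u_k,F_{k,a\bs r})\to0$. The other residual is symmetric.

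Finally, let $E_n$ take the component of degree $n$ in every coordinate. It is contractive by Lemma \ref{Weights}. Properties (E1) and (E2) and the forward direction of (E4) are clear. If $u\in V^m_q$ and $n\neq m$, the non-decreasing sequence $\|(E_nu)_k\|_k$ is bounded by $d(u_k,F^m_{k,q})$, so it is zero. This gives (E3). If all $E_nu$ lie in $W_q$, Lemma \ref{Descent} gives $d(u_k,F_{k,q})\leq(2^k+1)\,4\varepsilon_k\|u\|\to0$, which completes (E4).
\end{proof}

\section{Representation Theorems}\label{Rep}

We now move the approximation into a given $C^*$-algebra $A$. An embedding of $R$ would not suffice, since residuals can grow when they are computed in a larger algebra. Condition (R3) below prevents this.

\begin{dfn}
A \emph{realization} of a glued algebra $R$ in $A$ consists of a closed unital subalgebra $T\subseteq A$, a closed two-sided ideal $I$ of $T$ and a contractive unital homomorphism $\theta:T\to R$ such that, with $N=I\cap\ker\theta$:
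\begin{itemize}
\item[(R1)] $\theta(I)=R_0$;
\item[(R2)] $N\otimes N=N$;
\item[(R3)] if $x\in A$ satisfies $Nx\subseteq T$ or $xN\subseteq T$, then $x\in T$.
\end{itemize}
We write $G$ for the join of all closed subspaces $M\subseteq\ker\theta$ with $M\subseteq M\otimes M$.
\end{dfn}

The space $G$ is the largest such subspace. As $T\otimes G\otimes T$ is another one, $G$ is an ideal of $T$. It contains $N$.

\begin{thm}\label{Realization}
Let $R$ be a glued algebra and $A$ a unital $C^*$-algebra.
\begin{itemize}
\item[$(i)$] If $A$ is not subhomogeneous, then $R$ has a realization in $A$.
\item[$(ii)$] If $A$ is not of type I and $m\geq1$, then $R^m$ has a realization in $A$ with $A\otimes G=G\otimes A=A$, for which there is a unitary $U\in A$ such that $UTU^*=T$ and $\theta(UxU^*)_i=\theta(x)_{i+1}$ for $x\in T$ and $i\in\mathbb{Z}/m$.
\end{itemize}
\end{thm}

Here $R^m=S^m\cap S'^m$ is regarded as a glued algebra of diagonal matrices in $M_m(B)$. The proof needs two lemmas. The first finds room for the matrix blocks in $A$. Its use of cones is standard; compare \cite{FH}.

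\begin{lem}\label{Windows}
Let $A$ be unital and not subhomogeneous, and let $d_k\geq1$ for $k\geq0$. There are irreducible representations $\sigma_k$ on spaces $\HH_k$, subspaces $H_k\subseteq\HH_k$ of dimension $d_k$, and pairwise orthogonal positive contractions $h_k\in A$, such that $\sigma_k(h_k)$ is the identity on $H_k$.

If $A$ is not of type I and $d_k=ln_k$, we can also arrange that $H_k=\C^l\otimes\C^{n_k}$ and that there is a $*$-preserving linear map $\kappa:M_l\to A$ with $\sigma_k(\kappa(c))|_{H_k}=c\otimes1$ for all $c$ and $k$.
\end{lem}
\begin{proof}
Fix a family $\Sigma$ of irreducible representations of $A$. For a hereditary subalgebra $A'$ and $\sigma\in\Sigma$, let $\HH(A',\sigma)$ be the closed span of the ranges of the operators in $\sigma(A')$. Call $A'$ \emph{large} if the dimensions of these spaces have no finite bound.

Let $A'$ be large and $n\geq1$. By Theorem \ref{Facts}$(ii)$ and $(iii)$, there are $\sigma\in\Sigma$, subspaces $H^\pm$ of dimension $n$, and a self-adjoint $s\in A'$ acting on $H^\pm$ as $\pm1$. Choose continuous functions $f_\pm,g_\pm:\mathbb{R}\to[0,1]$ with
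\[
f_\pm(\pm1)=1,\qquad f_\pm(0)=0,\qquad f_\pm g_\pm=0,\qquad g_++g_-=1 .
\]
The closures $A'_\pm$ of $g_\pm(s)A'g_\pm(s)$ are hereditary subalgebras contained in $A'$, and $\HH(A'_\pm,\sigma')\supseteq\sigma'(g_\pm(s))\HH(A',\sigma')$ for each $\sigma'\in\Sigma$. Since $g_++g_-=1$, one of $A'_\pm$ is large. For that sign, $f_\pm(s)\in A'$ is the identity on $H^\pm$ and annihilates $A'_\pm$. We repeat this step inside $A'_\pm$, using $n=d_0,d_1,\ldots$ in turn. This produces the required data inside any large $A'$. For the first claim, take $A'=A$ and let $\Sigma$ represent all irreducible representations.

For the second, let $\Sigma=\{\sigma\}$ with $\sigma$ as in Theorem \ref{Facts}$(iv)$. Fix an $l$-dimensional subspace. The elements of $A$ that it reduces form a $C^*$-algebra, which maps onto $M_l$ by Theorem \ref{Facts}$(ii)$. Lift evaluation at $1$ to a $*$-homomorphism $\gamma:C_0((0,1])\otimes M_l\to A$. Choose $f,f'\in C_0((0,1])$ with values in $[0,1]$, $f'(1)=1$ and $ff'=f'$. Put $x_i=\gamma(f\otimes e_{i1})$ and $g=\gamma(f'\otimes e_{11})$. Then $x_i^*x_jg=\delta_{ij}g$.

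The operator $\sigma(g)$ is non-zero, so it has infinite rank, and $A'=\overline{gAg}$ is large. Take $H'_k$ of dimension $n_k$ and $h'_k\in A'$ as above. We have $x_i^*x_jy=\delta_{ij}y$ for $y\in A'$, so $y\mapsto\sum_ix_iyx_i^*$ is a $*$-homomorphism on $A'$. The required data are
\[
H_k=\bigoplus_i\sigma(x_i)H'_k,\qquad h_k=\sum_ix_ih'_kx_i^*,\qquad\kappa(e_{ij})=x_ix_j^* .\qedhere
\]
\end{proof}

The second lemma solves the problem in a product of matrix algebras. For $R=S\cap S'\subseteq B$, consider the closed unital subalgebra
\[
\TT=\begin{pmatrix}
S&0&S&S&B\\
0&S'&S'&B&S'\\
0&0&R&S&S'\\
0&0&0&S&0\\
0&0&0&0&S'
\end{pmatrix}\subseteq M_5(B)=\prod_kM_{5n_k}.
\]
Let $K=M_5(B_0)$, and let $J$ consist of the elements of $\TT\cap K$ whose $(3,3)$ entry is $0$.

\begin{lem}\label{Five}
We have $J\otimes J=J$. If $x\in M_5(B)$ satisfies $Jx\subseteq\TT$ or $xJ\subseteq\TT$, then $x\in\TT$. For each $k$, the ranges of the $k$-th coordinates of the elements of $J$ span $\C^{5n_k}$, and the unit of the $k$-th block is a finite sum $\sum_ib_ij_i$ with $j_i\in J$ and $b_i$ in that block.
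\end{lem}
\begin{proof}
Let $\mathcal{E}=\{e_{11},e_{22},e_{44},e_{55},e_{13},e_{23},e_{34},e_{35}\}$. For each $c\in\mathcal{E}$ we have $P_nc\in J$ for infinitely many $n$. The algebra $J$ is spanned by elements with a single entry, lying in row $1$ or $2$ or in column $4$ or $5$. Such an element is a norm limit of its products with suitable $P_ne_{ii}\in J$. Hence $J\otimes J=J$.

If $Jx\subseteq\TT$, coordinatewise limits give $cx\in\TT$ for all $c\in\mathcal{E}$. The diagonal units show that rows $1,2,4,5$ of $x$ have the prescribed form. The units $e_{13}$ and $e_{23}$ show that row $3$ of $x$ has the form prescribed for both row $1$ and row $2$. The entrywise intersection of these two rows of $\TT$ is its third row. So $x\in\TT$. The case $xJ\subseteq\TT$ is the same, since column $3$ is the intersection of columns $4$ and $5$. The last claims follow from $e_{33}=e_{34}e_{43}=e_{31}e_{13}$.
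\end{proof}

We pass from $M_5(B)$ to $A$ by means of closed left ideals, in the spirit of Glimm's construction of subquotients \cite{Glimm}.

\begin{proof}[Proof of Theorem \ref{Realization}]
Apply Lemma \ref{Windows} with $d_k=5n_k$, and let the $k$-th block of $M_5(B)$ act on $H_k$. For $x\in A$ and $\xi\in\HH_k$, write $x\xi$ for $\sigma_k(x)\xi$. Note that $h_lH_k=0$ for $l\neq k$.

\emph{Step 1: the subalgebra.} Consider the closed left ideals
\begin{align*}
\Lambda_0&=\{x\mid xH_k=0\text{ for all }k\},\\
\Lambda&=\overline{\{x\mid xH_k=0\text{ for all but finitely many }k\}}.
\end{align*}
If $xH_k=0$ for all $k>n$, then $x-\sum_{l\leq n}xh_l\in\Lambda_0$. The sums $\sum_{l\leq n}h_l$ are contractions, so
\begin{equation}\label{Tail}
\operatorname{dist}\Bigl(x-\sum_{l\leq n}xh_l,\ \Lambda_0\Bigr)\longrightarrow0\qquad\text{for all }x\in\Lambda .
\end{equation}
Put $Z_k=\{\zeta\in\HH_k\mid\Lambda\zeta=0\}$. Since $h_k\in\Lambda$, this closed subspace is orthogonal to $H_k$. Let
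\[
T_1=\{x\in A\mid xH_k\subseteq H_k\oplus Z_k\text{ for all }k\}.
\]
If $y$ kills almost all $H_k$ and $x\in T_1$, then $yx$ also kills almost all $H_k$. So $\Lambda T_1\subseteq\Lambda$, and therefore $T_1Z_k\subseteq Z_k$. It follows that $T_1$ is a closed unital subalgebra, that $T_1\cap\Lambda$ is an ideal of it, and that compression to the spaces $H_k$ is a contractive unital homomorphism $\theta_1:T_1\to M_5(B)$. This homomorphism maps $T_1\cap\Lambda$ into $K$.

Conversely, let $b=(b_k)\in K$. Choose $x_k\in A$ acting on $H_k$ as $b_k$, with $\|x_k\|\leq2\|b_k\|$. The orthogonal sum $\tilde b=\sum_kh_kx_kh_k$ converges in norm, belongs to $T_1\cap\Lambda$, and acts on each $H_k$ exactly as $b_k$. By Lemma \ref{Five}, for each $l$ there are $j_i\in J$ and elements $b_i$ of the $l$-th block with
\begin{equation}\label{Unit}
h_l-\sum_i\tilde b_i\,\tilde\jmath_i\in\Lambda_0 .
\end{equation}
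Put $T=\theta_1^{-1}(\TT)$ and $I=T\cap\Lambda$, and let $\theta(x)$ be the $(3,3)$ entry of $\theta_1(x)$. Then (R1) holds, and $N=\Lambda\cap\theta_1^{-1}(J)$. Moreover $\theta_1(N)=J$ and $\Lambda_0\subseteq N$.

\emph{Step 2: condition} (R2). By Theorem \ref{Facts}$(i)$, $\Lambda_0\subseteq N\otimes N$. Let $x\in\Lambda\cap\ker\theta_1$. In (\ref{Unit}), both $x\tilde b_i$ and $\tilde\jmath_i$ lie in $N$. So $xh_l\in N\otimes N$ for all $l$, and (\ref{Tail}) gives $x\in N\otimes N$. Thus $N\otimes N$ is a closed subspace of $N$ containing the kernel of the surjection $\theta_1:N\to J$. By the open mapping theorem its image is closed. The image is also dense, since $J\otimes J=J$. Hence $N\otimes N=N$.

\emph{Step 3: condition} (R3). By Lemma \ref{Five} and $\theta_1(N)=J$, it is enough to prove that $x\in T_1$. If $xN\subseteq T$, then $x\tilde\jmath H_k\subseteq H_k\oplus Z_k$ for all $j\in J$. The spaces $\tilde\jmath H_k$ span $H_k$, so $x\in T_1$.

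Suppose that $Nx\subseteq T$. Fix $\xi\in H_k$ and put $\eta=x\xi$, so that $N\eta\subseteq H_k\oplus Z_k$. We must show that $\eta\in H_k\oplus Z_k$, and may assume that this space is not all of $\HH_k$. The closure of $\Lambda_0\eta$ is then a proper $A$-invariant subspace, so $\Lambda_0\eta=0$. By (\ref{Unit}), $h_l\eta=\sum_i\tilde b_i(\tilde\jmath_i\eta)$. Here $\tilde\jmath_i\eta\in H_k\oplus Z_k$, while $\tilde b_i$ kills $Z_k$, preserves $H_k$, and kills $H_k$ if $l\neq k$. Hence $h_k\eta\in H_k$, and $h_l\eta=0$ for $l\neq k$. The vector $\eta-h_k\eta$ is therefore killed by $\Lambda_0$ and by every $h_l$. By (\ref{Tail}) it belongs to $Z_k$. This proves $(i)$.

\emph{Step 4: part} $(ii)$. Carry out the construction for $R^m\subseteq M_m(B)$, using the second part of Lemma \ref{Windows} with $l=5m$. The map $\kappa:M_5\otimes M_m\to T_1$ is unital and multiplicative modulo $\Lambda_0$. With $\mathcal{E}$ as in the proof of Lemma \ref{Five}, put
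\[
M=\Lambda_0+\operatorname{span}\{\kappa(c\otimes1)\mid c\in\mathcal{E}\}.
\]
This is a closed subspace of $\ker\theta$. Each member of $\mathcal{E}$ is a product of two members, so $M\subseteq M\otimes M$, and thus $M\subseteq G$. From $e_{33}=e_{31}e_{13}=e_{34}e_{43}$ we get $1\in A\otimes M$ and $1\in M\otimes A$.

Finally, write the cyclic permutation matrix of $M_m$ as $\exp(i\nu)$ with $\nu$ self-adjoint, and put $U=\exp(i\kappa(1\otimes\nu))$. Then $U,U^*\in T_1$. Conjugation by $\theta_1(U)$ preserves $\TT$ and shifts the factors of $R^m$ cyclically, as required.
\end{proof}

Now fix an approximation of a quantale $Q$ in $R$ and a realization of $R$ in $A$. Put
\[
\hV^n_q=I\cap\theta^{-1}(V^n_q),\qquad\hW_q=\theta^{-1}(W_q).
\]
By (R1) and the open mapping theorem, $X\mapsto I\cap\theta^{-1}(X)$ is an order isomorphism from the closed subspaces of $R_0$ onto the closed subspaces between $N$ and $I$. It preserves products by (R2). Hence $q\mapsto\hV^n_q$ preserves non-empty joins, and $\hV^n_q\otimes\hV^m_r=\hV^{n+m}_{q\otimes r}$.

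\begin{dfn}
For $M\in\Max A$ and $q\in Q$, write $M\approx q$ if
\[
G\vee\hV^n_q\subseteq M\subseteq\hW_q\qquad\text{for all sufficiently large }n .
\]
\end{dfn}

\begin{lem}\label{Sandwich}
We have $\hW_q\approx q$ for all $q$. If $M\approx q$ and $M'\approx r$, then:
\begin{itemize}
\item[$(i)$] $M\subseteq M'$ implies $q\leq r$, and $1\in M'$ implies $e\leq r$;
\item[$(ii)$] $M\circ M'\approx q\circ r$ for each $\circ\in\{\wedge,\vee,\otimes,\bs,/\}$, computed in $\Max A$ on the left and in $Q$ on the right.
\end{itemize}
\end{lem}
\begin{proof}
The first claim and $(i)$ follow from (A1) and (\ref{Reflect}). For $\wedge$, $\vee$ and $\otimes$, the upper bounds follow from (A3). The lower bounds follow from the properties of $\hV$ just noted and from $G\subseteq G\otimes G$.

Consider $M\bs M'$. Since $M\subseteq T$, we have $MG\subseteq G\subseteq M'$. Since $I$ is an ideal of $T$ and $q\otimes(q\bs r)\leq r$, (A4) gives
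\[
M\otimes\hV^n_{q\bs r}\subseteq\bigvee_{m\geq n}\hV^m_r\subseteq M'
\]
for large $n$. This is the lower bound. For the upper bound, let $x\in A$ satisfy $Mx\subseteq M'$. Then $Nx\subseteq T$, so $x\in T$ by (R3). Applying $\theta$ gives $V^n_q\,\theta(x)\subseteq W_r$ for large $n$, and (A5) yields $x\in\hW_{q\bs r}$. The other residual is symmetric.
\end{proof}

\begin{thm}[Representation]\label{Representation}
Let $A$ be a unital $C^*$-algebra that is not subhomogeneous. In the signature $\{\wedge,\vee,\otimes,\bs,/\}$, every countable residuated lattice $L$ is a homomorphic image of a subalgebra of $\Max A$.
\end{thm}
\begin{proof}
Approximate $Q(L)$ by Theorem \ref{Approx} and realize the resulting algebra in $A$ by Theorem \ref{Realization}. By Lemma \ref{Sandwich}, the subspaces $M$ with $M\approx a$ for some $a\in L$ form a subalgebra, and $M\mapsto a$ is a well-defined surjective homomorphism.
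\end{proof}

\section{Logic of Non-Commutative Spaces}\label{Space}

We first identify the obstruction. For $d\geq1$, let $\mathrm{AL}_d$ be the sequent
\[
p_1,\ldots,p_{2d}\Rightarrow\bigvee_{\gamma\neq\mathrm{id}}p_{\gamma(1)}\otimes\cdots\otimes p_{\gamma(2d)},
\]
where $\gamma$ ranges over the permutations of $\{1,\ldots,2d\}$. It is not derivable in $\FL$, since it fails in the quantale of languages when the $p_i$ are distinct one-letter languages.

\begin{lem}\label{AL}
The sequent $\mathrm{AL}_d$ is valid in $\Max A$ iff all irreducible representations of $A$ have dimension at most $d$.
\end{lem}
\begin{proof}
By the Amitsur--Levitzki theorem \cite{AL}, matrices of size at most $d$ satisfy $\sum_\gamma\operatorname{sgn}(\gamma)\,x_{\gamma(1)}\cdots x_{\gamma(2d)}=0$. Irreducible representations separate the points of $A$. So if their dimensions are at most $d$, this identity holds in $A$, and it makes $\mathrm{AL}_d$ valid.

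Otherwise, Theorem \ref{Facts}$(ii)$ gives $x_1,\ldots,x_{2d}\in A$ acting on a subspace of dimension $d+1$ as $e_{11},e_{12},e_{22},\ldots,e_{dd},e_{d,d+1}$. Their product in this order is non-zero on that subspace, and their product in any other order vanishes on it. So the valuation $p_i\mapsto\C x_i$ refutes the sequent.
\end{proof}

\begin{thm}[Completeness]\label{Main}
For a unital $C^*$-algebra $A$, the following are equivalent.
\begin{itemize}
\item[$(i)$] $A$ is not subhomogeneous.
\item[$(ii)$] There is a valuation in $\Max A$ under which a constant-free sequent holds iff it is derivable in $\FL$.
\item[$(iii)$] A constant-free sequent is valid in $\Max A$ iff it is derivable in $\FL$.
\end{itemize}
\end{thm}
\begin{proof}
Derivable sequents are valid in every quantale. So $(ii)$ implies $(iii)$, and $(iii)$ implies $(i)$ by Lemma \ref{AL}.

Assume $(i)$. Let $L$ be the Lindenbaum algebra of $\FL$ over countably many variables, and write $[\varphi]$ for the class of $\varphi$. Approximate $Q(L)$ by Theorem \ref{Approx}, and realize the resulting algebra in $A$ by Theorem \ref{Realization}. Put $v(p)=\hW_{[p]}$. By induction, Lemma \ref{Sandwich}$(ii)$ and Example \ref{Ideals} give $v(\varphi)\approx[\varphi]$ for every constant-free $\varphi$. If $\varphi_1,\ldots,\varphi_n\Rightarrow\psi$ holds under $v$, then Lemma \ref{Sandwich}$(i)$ gives $[\varphi_1]\otimes\cdots\otimes[\varphi_n]\leq[\psi]$, also when $n=0$. So the sequent is derivable.
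\end{proof}

\begin{cor}
All unital $C^*$-algebras that are not subhomogeneous have the same constant-free logic. It is decidable and PSPACE-complete.
\end{cor}
\begin{proof}
Derivability of constant-free sequents in the Lambek calculus with additives and with empty antecedents allowed is PSPACE-complete \cite{KKS1}.
\end{proof}

\begin{rem}\label{Constants}
Theorem \ref{Main} cannot be extended to any of the constants. The sequent $p\wedge1\Rightarrow(p\wedge1)\otimes(p\wedge1)$ is valid in every $\Max A$, because $\C1$ is an atom. So is $\top\otimes p\Rightarrow(\top\otimes p)\otimes(\top\otimes p)$, by Theorem \ref{Facts}$(i)$, and $\top$ can be replaced by $\bot\bs\bot$. Both sequents fail in the three-element {\L}ukasiewicz chain.

The constants can be recovered by passing to bimodules. In the proof of Theorem \ref{Main}, $\hW_{[1]}$ is a unital subalgebra of $T=\hW_{[\top]}$, and $\hW_{[\bot]}$ is an ideal of $T$. The closed $\hW_{[1]}$-bimodules between $\hW_{[\bot]}$ and $T$ form a quantale with product $\hW_{[\bot]}\vee(M\otimes M')$ and unit $\hW_{[1]}$. Its binary meets and joins are those of $\Max A$, and by (R3) so are its residuals. The same induction now covers the constants, so this quantale is complete for all of $\FL$.
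\end{rem}

\section{Logics of Spacetime}\label{Time}

The basic example of time in an operator algebra is the Heisenberg evolution $x\mapsto UxU^*$ by a unitary. It induces an automorphism $\nabla_UM=UMU^*$ of $\Max A$, with the implication
\[
M\to M'=\{x\in A\mid M\,UxU^*\subseteq M'\}.
\]

\begin{thm}\label{Unitary}
Let $A$ be a unital $C^*$-algebra that is not of type I. A constant-free sequent is derivable in $\STL(H)$ iff it is valid in $(\Max A,\nabla_U)$ for every unitary $U\in A$.
\end{thm}
\begin{proof}
Soundness holds because $\nabla_U$ is an automorphism. For completeness, introduce a variable $p_j$ for every variable $p$ and every $j\in\mathbb{Z}$. Define $\FL$-formulas $\varphi^{(j)}$ by
\[
p^{(j)}=p_j,\qquad(\nabla\varphi)^{(j)}=\varphi^{(j+1)},\qquad(\varphi\to\psi)^{(j)}=\varphi^{(j-1)}\bs\psi^{(j-1)},
\]
letting the translation commute with $\wedge,\vee,\otimes$. Suppose that $\nabla$ is an automorphism of a quantale and $v$ is a valuation. By induction, the valuation $p_j\mapsto\nabla^jv(p)$ gives $\varphi^{(j)}$ the value $\nabla^jv(\varphi)$.

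Let $\Gamma\Rightarrow\varphi$ be underivable in $\STL(H)$. It fails for some automorphism of some quantale, so $\Gamma^{(0)}\Rightarrow\varphi^{(0)}$ is underivable in $\FL$. Choose $d$ such that only variables $p_j$ with $|j|\leq d$ occur in the latter sequent. Put $m=2d+1$ and represent $\mathbb{Z}/m$ by $-d,\ldots,d$.

Let $L$ be the Lindenbaum algebra of $\FL$ over the variables $p_j$, and approximate $Q(L)$ in $R$. The spaces $V^n_{\mathbf q}=\prod_iV^n_{q_i}$ and $W_{\mathbf q}=\prod_iW_{q_i}$ form an approximation of the product quantale $Q(L)^m$ in $R^m$. Realize $R^m$ as in Theorem \ref{Realization}$(ii)$, and put
\[
v(p)=\hW_{\mathbf q},\qquad\text{where }\mathbf q=([p_i])_{|i|\leq d}.
\]
For $|j|\leq d$ we have $\nabla_U^jv(p)=\hW_{\mathbf r}$, where $r_i=q_{i+j}$. In particular $r_0=[p_j]$. By Lemma \ref{Sandwich}$(ii)$, the valuation $p_j\mapsto\nabla_U^jv(p)$ gives each constant-free formula $\chi$ in these variables a value $M\approx\mathbf r$ with $r_0=[\chi]$. By Lemma \ref{Sandwich}$(i)$, it refutes $\Gamma^{(0)}\Rightarrow\varphi^{(0)}$. Hence $v$ refutes $\Gamma\Rightarrow\varphi$.
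\end{proof}

In \cite{AT}, the logic of a fixed space is obtained by letting $\nabla$ range over all time structures on it. On $\Max A$ there is one degenerate case. Since $\C1$ is an atom, $\nabla(\C1)$ is $\C1$ or $0$. In the second case $\nabla M\subseteq\nabla M\otimes\nabla(\C1)=0$ for all $M$. So every non-zero time structure validates $\Rightarrow\nabla1$. We show that nothing else is forced.

\begin{thm}\label{AllTimes}
Let $A$ be a unital $C^*$-algebra that is not of type I. A constant-free sequent is derivable in $\STL_1$ iff it is valid in $(\Max A,\nabla)$ for every non-zero time structure $\nabla$. One time structure and one valuation refute all underivable constant-free sequents.
\end{thm}
\begin{proof}
Soundness was just explained. Let $L$ be the Lindenbaum algebra of $\STL_1$. Its modality preserves binary joins, being a left adjoint. Extend it to $Q(L)$ by letting $\nabla q$ be the downset generated by $\{\nabla a\mid a\in q\}$. This is a time structure with $\nabla e=e$, and the embedding of $L$ preserves $\nabla$ and $\to$. Approximate $Q(L)$ in $R$ by Theorem \ref{Approx}, and realize $R$ by Theorem \ref{Realization}$(ii)$ with $m=1$.

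\emph{The time structure.} For a closed subspace $M\subseteq T$ and $n\geq0$, let $\tau_n(M)$ be the least ideal $q$ with $E_n\theta(M)\subseteq W_q$. It exists by (A3). The map $\tau_n$ is a left adjoint, so it preserves joins. By (E1) and (A1), $\tau_0(M)$ is $\emptyset$ or $e$. Put $\hV^0_\emptyset=0$ and $\hV^0_e=\C1$, and define
\[
\Phi(M)=G\vee\bigvee_{n\geq0}\hV^n_{\nabla\tau_n(M)} .
\]
This map preserves non-empty joins. Since $\hV^n_\emptyset=N\subseteq G$ for $n\geq1$, we have $\Phi(M)=G\vee M$ whenever $M\subseteq\C1$. By (E2) and (A3),
\[
\tau_n(M\otimes M')\leq\bigvee_{i+j=n}\tau_i(M)\otimes\tau_j(M').
\]
Moreover $\hV^{i+j}_{q\otimes r}\subseteq G\vee(\hV^i_q\otimes\hV^j_r)$ whenever the right side is defined, including the cases $i=0$ and $j=0$. As $\nabla$ is oplax and $G\subseteq G\otimes G$, we conclude that $\Phi(M\otimes M')\subseteq\Phi(M)\otimes\Phi(M')$. Now define, on all of $\Max A$,
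\[
\nabla_AM=\begin{cases}
M&\text{if }M\subseteq\C1,\\
\Phi(M)&\text{if }M\subseteq T\text{ and }M\not\subseteq\C1,\\
A&\text{if }M\not\subseteq T.
\end{cases}
\]
This map preserves joins. That is clear if the join of a family falls under the first or the third case. In the second case, some member of the family also falls under it, so its image contains $G$, and the claim follows from the properties of $\Phi$.

The inclusion $\nabla_A(M\otimes M')\subseteq\nabla_AM\otimes\nabla_AM'$ is trivial if $M$ or $M'$ is contained in $\C1$. Otherwise both factors on the right contain $G$. If $M$ or $M'$ is not contained in $T$, the right side is $A$, because $A\otimes G=G\otimes A=A$. In the remaining case, use the inclusion for $\Phi$. So $\nabla_A$ is a non-zero time structure. Let $\Box_A$ be its right adjoint.

\emph{If $M\approx q$, then $\nabla_AM\approx\nabla q$.} Since $0\neq G\subseteq\ker\theta$, no subspace containing $G$ lies in $\C1$. So $\nabla_AM=\Phi(M)$. By (E4), $\tau_n(M)\leq q$ for all $n\geq0$, and this gives the upper bound. By (E3) and (\ref{Reflect}), $\tau_n(M)=q$ for large $n$, and this gives the lower bound.

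\emph{If $M\approx q$, then $\Box_AM\approx\Box q$.} Let $M'=G\vee\hV^n_{\Box q}$ with $n\geq1$. By (E3), $\tau_n(M')\leq\Box q$ and $\tau_j(M')=\emptyset$ for $j\neq n$. So $\nabla_AM'\subseteq G\vee\hV^n_q\subseteq M$ for large $n$, which is the lower bound. For the upper bound, put $M''=\Box_AM$. We have $G\subseteq M''$ and $\nabla_AM''\subseteq M\subseteq T$. Hence $M''\subseteq T$ and $\Phi(M'')\subseteq\hW_q$. By (\ref{Reflect}) and (A1), $\nabla\tau_n(M'')\leq q$ for every $n\geq0$. So $\tau_n(M'')\leq\Box q$ for every $n$, and (E4) gives $M''\subseteq\hW_{\Box q}$.

Together with Lemma \ref{Sandwich}, these two claims show that $\approx$ respects $\wedge$, $\vee$, $\otimes$, $\nabla$ and $\to$. The valuation $v(p)=\hW_{[p]}$ therefore satisfies $v(\varphi)\approx[\varphi]$ for all constant-free $\varphi$. By Lemma \ref{Sandwich}$(i)$, every constant-free sequent that holds under $v$ is derivable.
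\end{proof}

\begin{rem}
By Lemma \ref{AL}, both theorems of this section fail for subhomogeneous algebras. We do not know whether they hold for all the remaining type I algebras, such as the compact operators with a unit adjoined, for which Theorem \ref{Main} does hold.
\end{rem}

\end{document}
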